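\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Growth of Leja polynomials and equidistribution of Leja points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norms of Leja polynomials on a uniformly perfect compact set in the plane exceed the powers of its capacity by at most a polynomial factor, and that a polynomial factor is necessary for every such set. For all planar sets with H\"older continuous Green function, we improve Pritsker's rate $\log n/\sqrt n$ for the potentials of Leja points to $\log^3 n/n$. Applications include discrepancy and moment estimates, and the bound $\exp(C\log^3 n)$ for the Lebesgue constants.
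\end{abstract}

\maketitle

\section{Growth of Leja polynomials}

Consider a compact set $E\subset\C$ of positive logarithmic capacity $\ca(E)=e^{-V_E}$, with equilibrium measure $\mu_E$. The potential and the energy of a measure $\sigma$ are
\[
U^\sigma(z):=\int\log\frac1{|z-t|}\,d\sigma(t),\qquad I[\sigma]:=\int U^\sigma\,d\sigma .
\]
We write $\Omega_E$ for the component of $\overline\C\setminus E$ containing $\infty$, and $g_E:=V_E-U^{\mu_E}$ for its Green function, see \cite{Ra,ST}. A Leja sequence \cite{Le} starts from any $\xi_0\in E$ and continues by the rule
\[
\xi_n\in E,\qquad |L_n(\xi_n)|=\|L_n\|_E,\qquad\mbox{where } L_n(z):=\prod_{k=0}^{n-1}(z-\xi_k)
\]
and $\|\cdot\|_E$ is the supremum norm on $E$. No monic polynomial of degree $n$ has norm less than $\ca(E)^n$, so the numbers
\[
a_n:=\log\|L_n\|_E+nV_E
\]
are non-negative. Our first aim is to find their order of growth.

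We work with sets whose Green function is H\"older continuous:
\begin{equation}\label{holder}
g_E(z)\le C(E)\,d_E(z)^\alpha,\quad z\in\Omega_E,
\end{equation}
where $0<\alpha\le1$ and $d_E(z)$ is the distance from $z$ to $E$. The main examples are the uniformly perfect sets \cite[pp.~562--563]{CT}. These are the sets of positive diameter for which there is $c>0$ such that $E$ meets $\{\zeta:cr\le|\zeta-z|\le r\}$ whenever $z\in E$ and $0<r<\diam E$. They include all finite unions of non-degenerate continua and the self-similar Cantor sets. Put $\Omega_n:=\{z:g_E(z)>1/n\}$. Pritsker deduced the following result from his energy estimate for discrepancy, see Theorems 2.1, 2.2 and Corollary 2.3 of \cite{Pr}.

\medskip\noindent
{\bf Theorem P.} {\em Assume \eqref{holder}. Let $P_n$ be monic polynomials of degree $n\ge2$ with zeros $z_{k,n}\in E$ such that
\begin{equation}\label{small}
\frac{2}{n(n-1)}\sum_{j<k}\log\frac1{|z_{j,n}-z_{k,n}|}\le V_E+O\left(\frac{\log n}{n}\right).
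\end{equation}
Then $\log\|P_n\|_E+nV_E=O(\sqrt n\log n)$, and
\begin{equation}\label{Prate}
\frac1n\log|P_n(z)|+V_E-g_E(z)=O\left(\frac{\log n}{\sqrt n}\right)\quad\mbox{uniformly on }\overline\Omega_n .
\end{equation}
In particular, these estimates hold for Fekete and Leja polynomials.}
\medskip

Under \eqref{small} alone, only logarithmic factors can be gained here \cite[Example 2.8]{Pr}. We show that for Leja points the factor $\sqrt n$ can be removed altogether.

\begin{theorem}\label{thm1.1}
Let $E\subset\C$ be a uniformly perfect compact set. There is $C_1>0$, depending only on $E$, such that every Leja sequence of $E$ satisfies
\begin{equation}\label{upper}
\log\|L_n\|_E+nV_E\le C_1\log n,\quad n\ge2,
\end{equation}
and
\begin{equation}\label{lower}
\max_{0\le k<n}\big(\log\|L_k\|_E+kV_E\big)\ge\frac12\log n-C_1,\quad n\ge2.
\end{equation}
\end{theorem}

Thus $\log n$ is the exact order of $\max_{k\le n}a_k$ for every uniformly perfect set. The upper bound was known in two situations. Leja sequences of a disk are described explicitly \cite{BC}. For $E\subset\R$, it follows from the estimate of Lebesgue constants by Andrievskii and Nazarov \cite{AN}, whose key lemma fails for complex points. To our knowledge, Theorem P has remained the best bound for general planar sets, even for connected ones.

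In the full generality of Theorem P we lose an iterated logarithm.

\begin{theorem}\label{thm1.2}
If a compact set $E\subset\C$ of positive capacity satisfies \eqref{holder}, then
\[
\log\|L_n\|_E+nV_E\le C_2\log n\,\log\log n,\quad n\ge3,
\]
where $C_2>0$ depends only on $E$.
\end{theorem}

The proofs use all blocks of consecutive Leja points, and not only the initial ones. We pass from long blocks to short ones by the averaging device of Wilkinson's bound for Gaussian elimination with complete pivoting \cite{Wi}. That device alone loses a logarithm at each dyadic scale and gives $a_n=O(\log^2n)$. To remove the loss, we compare the beginning of a block with a random subset of the same block. The subset is drawn by the pivotal method of survey sampling \cite{DT,GLS}, and its energy is computed by a decomposition of Fefferman--de la Llave type \cite{FL}. Repeated replacement of points by means of the Leja property is also the starting point of \cite{AN}.

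\section{Rates of equidistribution and Lebesgue constants}

We turn to two-sided estimates. Let $\omega_\phi$ denote the modulus of continuity of a function $\phi$, and let $dA$ be the area measure.

\begin{theorem}\label{thm2.1}
Let a compact set $E\subset\C$ of positive capacity satisfy \eqref{holder}. There are $C_3$ and $n_0$, depending only on $E$, such that for every Leja sequence and all $n\ge n_0$ we have
\begin{equation}\label{two}
\left|\frac1n\log|L_n(z)|+V_E-g_E(z)\right|\le C_3\,\frac{\log^3n}{n},\quad z\in\overline\Omega_n .
\end{equation}
Moreover, every compactly supported $\phi\in C^2(\C)$ satisfies
\begin{equation}\label{disc}
\left|\frac1n\sum_{k=0}^{n-1}\phi(\xi_k)-\int\phi\,d\mu_E\right|\le\omega_\phi(n^{-2})+C_3\,\frac{\log^3n}{n}\int|\Delta\phi|\,dA .
\end{equation}
\end{theorem}

These estimates should be compared with \eqref{Prate} and with the rate $\sqrt{\log n/n}$, which Theorems 2.1 and 2.4 of \cite{Pr} give for Lipschitz test functions and which is also what they give for smooth ones. Earlier discrepancy results for Leja points are due to G\"otz \cite{Go}. By \eqref{lower} and the maximum principle, \eqref{two} is sharp up to the factor $\log^2n$ on every uniformly perfect set.

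The same argument bounds the Lebesgue constants
\[
\Lambda_n:=\max_{z\in E}\sum_{k=0}^{n-1}\left|\frac{L_n(z)}{(z-\xi_k)L_n'(\xi_k)}\right| .
\]

\begin{theorem}\label{thm2.2}
Under the assumptions of Theorem \ref{thm2.1}, we have $\Lambda_n\le\exp(C_4\log^3n)$ for $n\ge n_0$, where $C_4$ depends only on $E$.
\end{theorem}

The general bound in the plane has been $\Lambda_n=e^{o(n)}$, proved by Taylor and Totik \cite{TT} for a wide class of sets and by Totik \cite{To} for all sets of positive capacity. Polynomial bounds, which are stronger than Theorem \ref{thm2.2}, are known for the disk \cite{CP} and for subsets of $\R$ satisfying \eqref{holder} \cite{AN}. Pouchol \cite{Pou} recently lowered the exponents on the real line and proved a general lower bound for $\Lambda_n$.

For moments, the one-sided results of Section 1 are enough. The next statement replaces the rate $\sqrt{\log n/n}$ of \cite[Corollary 2.5]{Pr}.

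\begin{corollary}\label{cor2.3}
Let $E$ be uniformly perfect and $R:=\max_{z\in E}|z|$. Then
\[
\left|\frac1n\sum_{k=0}^{n-1}\xi_k^m-\int z^m\,d\mu_E(z)\right|\le2C_1mR^m\,\frac{\log n}{n},\quad m\in\N,\ n\ge2 .
\]
If only \eqref{holder} is assumed, this holds for $n\ge3$ with $C_2\log\log n$ in place of $C_1$.
\end{corollary}

\begin{example}
{\rm Let $E$ be the closed unit disk and $\xi_0=1$. The first $2^k$ Leja points are the roots of $z^{2^k}-1$, see \cite{BC}. Hence $a_n=\log2$ for $n=2^k$, so that the maximum in \eqref{lower} cannot be omitted. For $n=2^k-1$ we have $a_n=\log(n+1)$ and $|\xi_0+\dots+\xi_{n-1}|=1$. Thus Corollary \ref{cor2.3} is sharp up to the factor $\log n$.}
\end{example}

Two natural statements remain unproved here. We do not know whether the factor $\log\log n$ in Theorem \ref{thm1.2} can be dropped. We also do not know whether $\log^3n$ can be replaced by $\log n$ in Theorems \ref{thm2.1} and \ref{thm2.2}, which would give polynomial Lebesgue constants in the plane.

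\section{Proofs}

After a dilation we may assume that $\ca(E)=1$. We write $\mu=\mu_E$ and $g=g_E=-U^\mu$. Condition \eqref{holder} is in force throughout, so $g$ is continuous, $g=0$ on $E$, and $0\le g\le Cd_E^\alpha$ in $\C$. The letters $c$ and $C$ denote positive constants that depend only on $E$ and may change from line to line.

We use the Bernstein--Walsh inequality $|P|\le\|P\|_E\,e^{g\deg P}$ and three facts from \cite[Lemma I.1.8, Theorems I.1.3 and II.3.2]{ST}. All measures have compact support, and q.e.\ means outside a set of zero capacity.
\begin{itemize}
\item[(A)] The energy is non-negative on signed measures of finite energy and total mass zero. Hence the Cauchy--Schwarz inequality holds for such measures.
\item[(B)] Let $f$ be bounded and upper semicontinuous on a compact set $K$ of positive capacity. Then $\int f\,d\sigma-\frac12I[\sigma]$ attains its maximum over the positive measures on $K$ of a given mass. The maximizer has finite energy, and for some constant $b$ it satisfies $U^\sigma\ge f+b$ q.e.\ on $K$ and $U^\sigma\le f+b$ on $\supp\sigma$.
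\item[(C)] If $\sigma_1,\sigma_2$ are positive measures of equal mass, $I[\sigma_1]<\infty$, and $U^{\sigma_1}\le U^{\sigma_2}+b$ holds $\sigma_1$-a.e., then this inequality holds in $\C$.
\end{itemize}
For a positive measure $\sigma$ of mass $t$ and finite energy, (A) gives
\begin{equation}\label{pos}
0\le I[\sigma-t\mu]=I[\sigma]+2t\int g\,d\sigma .
\end{equation}
Let $D(x,r)$ be the open disk with center $x$ and radius $r$, and let $\nu_{x,r}$ be the uniform probability measure on its boundary. Then $U^{\nu_{x,r}}(z)=-\log\max(|z-x|,r)$, and
\begin{equation}\label{jensen}
J_x(r):=\int g\,d\nu_{x,r}=\int_0^r\mu(D(x,s))\,\frac{ds}{s},\quad x\in E .
\end{equation}
In particular $\mu(D(x,r))\le J_x(er)$, so every disk of radius $s$ has $\mu$-measure at most $Cs^\alpha$.

For a finite set $S$, put $\cV(S):=\sum_{\{x,y\}\subset S}\log|x-y|$, the sum being over pairs of distinct points. Let $\cV_k$ be the maximum of $\cV(S)$ over the $k$-point subsets of $E$. We need the standard bounds
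\begin{equation}\label{fekete}
\tfrac12\log k!\le\cV_k\le Ck\log k,\quad k\ge2 .
\end{equation}
For the upper one, apply \eqref{pos} to $\sigma=\sum_{x\in S}\nu_{x,r}$ with $r=k^{-1/\alpha}$, noting that $I[\sigma]\le-2\cV(S)-k\log r$. For the lower one, recall that the integral of $e^{2\cV}$ with respect to $\mu^k$ equals $k!\prod_{j<k}\int|p_j|^2d\mu$, where $p_j$ are the monic orthogonal polynomials. Each factor is at least $\exp(2\int\log|p_j|\,d\mu)\ge1$.

We next express $\cV$ through the numbers of points in disks. Let $\cG$ be the family of disks $D=D(z,s)$ that meet $E$ but do not contain it, with the measure $dD:=dA(z)\,ds/(\pi s^3)$. The measure of a subfamily $\cH$ is denoted by $|\cH|$. The disks in $\cG$ with $s>1$ have finite measure, since their centers fill an area $O(s)$. The disks with $s_1<s<s_2$ that contain a given point have measure at most $\log(s_2/s_1)$.

Let $\pi\varphi(u)$ be the area common to two unit disks whose centers are at distance $u$. The measure of all disks with $s\le R$ that contain two points $x\neq y$ of $E$ is
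\[
\int_{|x-y|/R}^2\varphi(u)\,\frac{du}{u}=\log\frac{R}{|x-y|}+\mathrm{const}+o(1)\quad\mbox{as }R\to\infty .
\]
The disks containing $E$ contribute an amount independent of $x$ and $y$. Hence
\[
\int_\cG\one_D(x)\one_D(y)\,dD=c_E-\log|x-y|
\]
with a constant $c_E$. As $U^\mu=0$ on $E$, integration gives $\int_\cG\one_D(x)\mu(D)\,dD=\int_\cG\mu(D)^2\,dD=c_E$ for $x\in E$. If $S\subset E$ has $k$ points and $n_S:=\#(S\cap D)$, it follows that
\begin{equation}\label{rep}
-2\cV(S)=c_Ek+\int_\cG\big[(n_S-k\mu(D))^2-n_S\big]\,dD .
\end{equation}
The integral converges absolutely, because $n_S(n_S-1)$, $n_S\mu(D)$ and $\mu(D)^2$ are integrable.

Define the increasing families $\cH_k:=\{D\in\cG:k\mu(D)\ge1\}$ and the finite numbers
\[
\Gamma_k:=k+|\cH_k|+\sup_{S}\int_{\cG\setminus\cH_k}k\mu(D)\,\one_{\{n_S\ge1\}}\,dD,
\]
where $S$ runs over the $k$-point subsets of $E$. These numbers carry all the geometry that we need. Observe that
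\begin{equation}\label{elem}
(j-m)^2-j\ge-2m\,\one_{\{j\ge1\}}\quad\mbox{for integers }j\ge0\mbox{ and }0\le m<1,
\end{equation}
since $(j-1)(j-2m)\ge0$ for $j\ge1$. Given $B\subset E$ with $t$ points, we write $N=n_B$ and $M=t\mu(D)$, and set
\[
\cE(B):=2\Gamma_t+\int_{\cH_t}(N-M)^2\,dD+\int_{\cG\setminus\cH_t}\big[(N-M)^2-N\big]\,dD .
\]
By \eqref{elem},
\begin{equation}\label{Epos}
\cE(B)\ge\int_{\cH_t}(N-M)^2\,dD\ge0 .
\end{equation}

\begin{lemma}\label{thin}
Let $B\subset E$ have $t$ points, let $1\le k\le t$, and put $\theta=k/t$. There is a random $k$-point set $F\subset B$, containing each point of $B$ with probability $\theta$, such that
\begin{align}
\Ex\,\cV(F)&\ge\theta\,\cV(B)+\tfrac12\theta(1-\theta)\,\cE(B)-C\Gamma_t,\label{thin1}\\
\cV_k-\Ex\,\cV(F)&\le\theta^2\cE(B)+C\Gamma_k.\label{thin2}
\end{align}
\end{lemma}

\begin{proof}
Start with the weights $p_x=\theta$, $x\in B$, and call $x$ unsettled if $0<p_x<1$. The sum of the weights will always be the integer $k$, so there is never exactly one unsettled point. At step $l$, take a closest pair $x_l,y_l$ of unsettled points, with ties broken by a fixed rule. Add $\zeta_l$ to $p_{x_l}$ and subtract it from $p_{y_l}$. Here $\zeta_l$ takes one of the two extreme values that keep both weights in $[0,1]$, with probabilities that make its conditional mean zero. Each step settles a point, and at the end we put $F=\{x:p_x=1\}$.

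Every $p_x$ is a martingale, and $p_xp_y$ is a supermartingale for $x\ne y$. Thus the inclusion probabilities equal $\theta$, and
\begin{equation}\label{var1}
\Var n_F\le\theta(1-\theta)N .
\end{equation}
We claim that also
\begin{equation}\label{var2}
\int_\cH\Var n_F\,dD\le81|\cH|+k\quad\mbox{for every measurable }\cH\subset\cG .
\end{equation}
Orthogonality of martingale increments gives
\[
\Var n_F=\Ex\sum_l\zeta_l^2\big(\one_D(x_l)-\one_D(y_l)\big)^2,\qquad 2\,\Ex\sum_l\zeta_l^2=t\theta(1-\theta)\le k .
\]
The distances $d_l=|x_l-y_l|$ do not decrease. For a disk $D$ of radius $s$, the steps with $d_l>s$ therefore form a final part of the process, which begins at a stopping time. At that time the unsettled points are more than $s$ apart, so at most $9$ of them lie in $D$. These steps contribute at most $81$ to $\Var n_F$. As for the other steps, the disks with $s\ge d_l$ that contain exactly one of $x_l,y_l$ have measure at most $\int_{d_l}^\infty4sd_l\,ds/(\pi s^3)=4/\pi$. Their total contribution to the integral is at most $2k/\pi$, and \eqref{var2} follows.

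Since $\Ex\,n_F=\theta N$ and $k\mu(D)=\theta M$, formula \eqref{rep} gives
\begin{equation}\label{EF}
-2\,\Ex\,\cV(F)=c_Ek+\int_\cG\big[\theta^2(N-M)^2+\Var n_F-\theta N\big]\,dD .
\end{equation}
Comparing this with \eqref{rep} for $B$, we find that
\[
2\,\Ex\,\cV(F)-2\theta\cV(B)=\int_\cG\big[\theta(1-\theta)(N-M)^2-\Var n_F\big]\,dD .
\]
Now \eqref{thin1} follows by using \eqref{var2} on $\cH_t$ and \eqref{var1} off $\cH_t$.

Put $m=k\mu(D)$, and recall that $|u|\le u^2+1/4$ for real $u$. For any $k$-point set $S\subset E$, the integrand in \eqref{rep} is at least $-m-1/4$ on $\cH_k$. Using \eqref{elem} on the other disks, we obtain
\[
-2\cV_k\ge c_Ek-\int_{\cH_k}m\,dD-2\Gamma_k .
\]
The integrand in \eqref{EF} is at most $2\theta^2(N-M)^2+\Var n_F-m+1/4$ on $\cH_k$. Off $\cH_k$ it is at most $\theta^2[(N-M)^2-N]$, by \eqref{var1}. Since $\cH_k\subset\cH_t$, it follows from \eqref{Epos} and \eqref{var2} that
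\[
-2\,\Ex\,\cV(F)\le c_Ek-\int_{\cH_k}m\,dD+2\theta^2\cE(B)+C\Gamma_k .
\]
The last two displays prove \eqref{thin2}.
\end{proof}

\begin{lemma}\label{peak}
Let $B\subset E$ have $t$ points, and let $1\le k\le t$. For each $z\in B$ there is a polynomial $p_z$ of degree at most $2k-2$ with $p_z(z)=1$, such that the numbers $q_k(z):=\sum_{x\in B}|p_z(x)|\ge1$ satisfy
\[
\sum_{z\in B}\log q_k(z)\le t\log\frac{et}{k}+\frac{2k}{t}\,\cE(B)+\frac{Ct}{k}\,\Gamma_k .
\]
\end{lemma}

\begin{proof}
Let $\Pi(x,y)$ be the reproducing kernel of the polynomials of degree less than $k$ in $\ell^2(B)$, and take $p_z=(\Pi(\cdot,z)/\Pi(z,z))^2$. Then $q_k(z)=1/\Pi(z,z)$. The principal minors of $\Pi$ on the $k$-point sets $F\subset B$ are proportional to $e^{2\cV(F)}$, and their sum is $1$ by the Cauchy--Binet formula. Hadamard's inequality therefore gives
\[
\prod_{z\in F}\Pi(z,z)\ge\det\big(\Pi(x,y)\big)_{x,y\in F}\ge\binom tk^{-1}e^{2\cV(F)-2\cV_k} .
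\]
Take logarithms and average over the random set of Lemma \ref{thin}. By \eqref{thin2},
\[
\frac kt\sum_{z\in B}\log q_k(z)\le k\log\frac{et}{k}+\frac{2k^2}{t^2}\,\cE(B)+C\Gamma_k .\qedhere
\]
\end{proof}

The next lemma says that $a_n$ cannot have much of an upward trend on any block.

\begin{lemma}\label{block}
For $m\ge0$, $t\ge96$ and $B=\{\xi_m,\dots,\xi_{m+t-1}\}$, we have
\begin{equation}\label{blockineq}
\sum_{i=1}^t\Big(i-\frac{t+1}2\Big)a_{m+i-1}+\frac t{70}\,\cE(B)\le Ct\Big(\Gamma_t+\sum_{k=1}^t\frac{\Gamma_k}k\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $z_i=\xi_{m+i-1}$, and define $W(F):=\cV(F)+\sum_{x\in F}\log|L_m(x)|$ for $F\subset B$. Then
\[
W_d:=W(\{z_1,\dots,z_d\})=\sum_{i=1}^da_{m+i-1} .
\]
Put $k(j):=1+\lfloor j/24\rfloor$. We claim that every $d$-point set $F\subset B$ satisfies
\begin{equation}\label{exch}
W_d\ge W(F)-\sum_{i=1}^d\log q_{k(d-i)}(z_i) .
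\end{equation}
To see this, we bring $z_1,\dots,z_d$ into $F$ one at a time. Suppose that the current set is $\{z_1,\dots,z_{i-1}\}\cup F'$, where $F'$ has $d-i+1$ points. If $z_i\in F'$, nothing is changed. Otherwise, let $\ell_x$, $x\in F'$, be the fundamental Lagrange polynomials of $F'$. The polynomial $p=p_{z_i}$ of Lemma \ref{peak} with $k=k(d-i)$ has degree at most $d-i$. Hence $1=\sum_{x\in F'}p(x)\ell_x(z_i)$, and $|\ell_x(z_i)|\ge1/q_k(z_i)$ for some $x\in F'$. Replacing this $x$ by $z_i$ multiplies $e^W$ by
\[
\frac{|L_{m+i-1}(z_i)|}{|L_{m+i-1}(x)|}\,|\ell_x(z_i)|\ge\frac1{q_k(z_i)},
\]
by the Leja property. This proves \eqref{exch}.

Average \eqref{exch} over the random $d$-point set of Lemma \ref{thin}. With $\theta=d/t$, we have $\Ex\,W(F)=\theta W_t+\Ex\,\cV(F)-\theta\cV(B)$. Apply \eqref{thin1} and sum over $d=1,\dots,t$. Each pair $(d-i,z_i)$ occurs at most once, so
\[
\sum_{d=1}^tW_d\ge\frac{t+1}2W_t+\frac{t^2-1}{12t}\,\cE(B)-Ct\Gamma_t-\sum_{j=0}^{t-1}\sum_{z\in B}\log q_{k(j)}(z) .
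\]
By Lemma \ref{peak}, the double sum is at most
\[
Ct^2+\Big(2+\frac t{24}\Big)\cE(B)+Ct\sum_{k=1}^t\frac{\Gamma_k}k .
\]
For $t\ge96$ we have $\frac{t^2-1}{12t}-2-\frac t{24}\ge\frac t{13}-\frac t{16}\ge\frac t{70}$. Finally, $t\le\Gamma_t$, and the first sum in \eqref{blockineq} equals $\frac{t+1}2W_t-\sum_{d=1}^tW_d$.
\end{proof}

\begin{lemma}\label{general}
For all $n\ge2$, we have $a_n\le C\sum_{k=1}^{n+1}\Gamma_k/k^2$.
\end{lemma}

\begin{proof}
Since $a_0=0$ and $a_{j+1}\le a_j+\log\diam E$, we may assume that $n\ge96$. Put
\[
\beta_t:=\frac2{t(t+1)}\sum_{j=1}^t(t+1-j)\,a_{n+1-j},\quad1\le t\le n+1 .
\]
A direct computation and Lemma \ref{block} with $m=n+1-t$ give, for $t\ge96$,
\[
\beta_{t-1}-\beta_t=\frac4{t(t^2-1)}\sum_{j=1}^t\Big(\frac{t+1}2-j\Big)a_{n+1-j}\le\frac C{t^2}\Big(\Gamma_t+\sum_{k=1}^t\frac{\Gamma_k}k\Big).
\]
Summing over $t$, we obtain $\beta_{95}\le\beta_{n+1}+C\sum_{k\le n+1}\Gamma_k/k^2$. The bound for $a_{j+1}-a_j$ shows that $a_n\le\beta_{95}+C$. Since all $a_j\ge0$, \eqref{fekete} gives
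\[
\beta_{n+1}\le\frac2{n+2}\sum_{j=0}^na_j=\frac2{n+2}\,\cV(\{\xi_0,\dots,\xi_n\})\le C\log n .
\]
This term is absorbed in the sum because $\Gamma_k\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We first show that there is $\beta\in(0,1)$ such that
\begin{equation}\label{rd}
\mu(D(x,\eta r))\le C\eta^\beta\mu(D(x,r)),\quad x\in E,\ 0<\eta\le1,\ 0<r\le2\diam E .
\end{equation}
By Pommerenke's theorem \cite{Po}, the set $E_r:=E\cap\overline{D(x,r)}$ has capacity at least $cr$ for $r\le\diam E$. Hence the Green potential $u$ in $D(x,2r)$ of its equilibrium measure satisfies $u\le C'$ in $D(x,2r)$ and $u\ge c$ on $\overline{D(x,r)}$, with $C'$ depending only on $E$. Let $G(r)$ be the maximum of $g$ on $\overline{D(x,r)}$. The maximum principle for $g+G(2r)u/C'$ in $D(x,2r)\setminus E_r$ gives $G(r)\le(1-c/C')G(2r)$. Also $J_x(r)\le G(r)\le3J_x(2r)$, since $g$ is non-negative and subharmonic. Iteration yields $J_x(\eta r)\le C\eta^\beta J_x(r)$ in the range of \eqref{rd}. Fix $\eta_0$ with $C\eta_0^\beta\le1/2$. Then \eqref{jensen} gives
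\[
J_x(r)\le2\big(J_x(r)-J_x(\eta_0r)\big)\le C\mu(D(x,r)).
\]
Together with $\mu(D(x,\eta r))\le J_x(e\eta r)$, this proves \eqref{rd}.

We deduce that $\Gamma_k\le Ck$. Fix $x\in E$, and let $\rho:=\sup\{r:k\mu(D(x,r))<1\}$, so that $0<\rho\le\diam E$. For a disk $D=D(z,s)\in\cG$ containing $x$, put $u=s-|z-x|$. Then $D(x,u)\subset D\subset D(x,2s)$ and $u\le\diam E$. After integration over the argument of $z-x$, we have $dD\le2\,du\,ds/s^2$.

If $s\le\rho/2$, then $k\mu(D)\le C(s/\rho)^\beta$ by \eqref{rd}. If $s>\rho/2$ and $D\notin\cH_k$, then $u\le\rho$. Therefore
\[
\int_{\cG\setminus\cH_k}k\mu(D)\one_D(x)\,dD\le C\int_0^{\rho/2}\Big(\frac s\rho\Big)^\beta\frac{ds}s+\int_{\rho/2}^\infty\frac{2\rho\,ds}{s^2}\le C,
\]
and the supremum in the definition of $\Gamma_k$ is at most $Ck$. If $D\in\cH_k$, then $s\ge\rho/2$ and $k\mu(D)\ge c(u/\rho)^\beta$. The latter is clear for $u\le2\rho$, and for $u>2\rho$ it follows from \eqref{rd} and $k\mu(D(x,2\rho))\ge1$. Hence
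\[
\int_{\cH_k}\frac{\one_D(x)}{k\mu(D)}\,dD\le C\int_{\rho/2}^\infty\int_0^s\Big(\frac\rho u\Big)^\beta du\,\frac{ds}{s^2}\le C .
\]
Integration with respect to $d\mu(x)$ gives $|\cH_k|\le Ck$. Thus $\Gamma_k\le Ck$, and \eqref{upper} follows from Lemma \ref{general}.

To prove \eqref{lower}, let $B=\{\xi_0,\dots,\xi_{t-1}\}$ and $S_t:=\sum_{j<t}a_j=\cV(B)$. Define
\[
x_t:=\frac12\log t-\frac{S_t}t,\qquad X_t:=\frac2{t(t+1)}\sum_{d=1}^td\,x_d .
\]
By \eqref{thin2} with $k=t$ and by \eqref{fekete}, we have $\cE(B)\ge\cV_t-S_t-Ct\ge tx_t-Ct$. For $t\ge96$, Lemma \ref{block} with $m=0$ reads
\[
\frac{S_t}t-\frac2{t(t+1)}\sum_{d=1}^tS_d+\frac{\cE(B)}{35(t+1)}\le C .
\]
The average subtracted here is at most $\frac12\log t-X_t$, and $35(t+1)\le36t$. It follows that $X_t\le\frac{35}{36}x_t+C_0$, with $C_0\ge0$ depending only on $E$. For $Y_t:=X_t-36C_0$, this gives
\[
Y_t-Y_{t-1}=\frac2{t-1}(x_t-X_t)\ge\frac{2Y_t}{35(t-1)},\quad t\ge96 .
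\]
If some $Y_t$ with $t\ge95$ were positive, the sequence $Y_t$ would grow at least like a positive power of $t$. This is impossible because $X_t\le\frac12\log t$. Hence $X_t\le36C_0$ for $t\ge95$, and
\[
\max_{j<t}a_j\ge\frac2{t(t+1)}\sum_{d=1}^tS_d=\frac1{t(t+1)}\sum_{d=1}^td\log d-X_t\ge\frac12\log t-C .
\]
Smaller values of $t$ are covered by increasing $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By Lemma \ref{general}, it is enough to show that $\sum_{k\le n}\Gamma_k/k^2\le C\log n\log\log n$ for large $n$. A disk with $\mu(D)\ge n^{-2}$ has radius at least $cn^{-2/\alpha}$. By Fubini's theorem,
\[
T:=\int_{\{D\in\cG:\ \mu(D)\ge n^{-2}\}}\mu(D)\,dD\le C\log n .
\]
Since $\sum_{k\ge1/\mu(D)}k^{-2}\le2\mu(D)$, we have $\sum_{k\le n}|\cH_k|/k^2\le2T$.

Put $\eta=1/\log n$, and split the integral in the definition of $\Gamma_k$ into two parts. In the part where $\eta\le k\mu(D)<1$, we discard the factor $\one_{\{n_S\ge1\}}$. For a fixed disk, the sum of $1/k$ over such $k$ is at most $1+\log(1/\eta)$. Thus these parts contribute at most $T(1+\log\log n)$ to our sum. The disks with $k\mu(D)<\eta$ that contain a given point of $S$ contribute at most
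\[
\int_0^{n^{-1/\alpha}}Cks^\alpha\,\frac{ds}s+C\eta\log n\le C
\]
to the integral. So the second part is at most $Ck$, and it adds $C\log n$ to the sum, as does the term $k$ in $\Gamma_k$.
\end{proof}

We now prepare for the results of Section 2. Fix a large $n$. The Bernstein--Walsh inequality and Cauchy's estimate show that
\begin{equation}\label{markov}
|P'(z)|\le Cn^{1/\alpha}\|P\|_E\quad\mbox{if }\deg P\le n\mbox{ and }d_E(z)\le n^{-1/\alpha} .
\end{equation}
Applied to $L_j$, this gives $|\xi_i-\xi_j|\ge cn^{-1/\alpha}$ for $i<j<n$, as in \cite[Lemma 1]{AN}. Put $\rho:=n^{-5/\alpha}$ and $r:=\rho^2$. For large $n$, the disks $D(\xi_j,2\rho)$, $j<n$, are disjoint, and $g\le n^{-4}$ within distance $7\rho$ of $E$. Moreover, a product of distinct factors $|z-\xi_i|$ with $i<n$, $i\ne j$, changes at most by a bounded factor on $\overline{D(\xi_j,r)}$. Define
\[
v_m(z):=\sum_{j<m}\log\max(|z-\xi_j|,r)-mg(z),\qquad H:=\max_{0\le m\le n}\ \sup_\C|v_m| .
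\]

\begin{lemma}\label{twosided}
For all large $n$, we have $H\le C\log^3n$.
\end{lemma}

\begin{proof}
We bound $H$ by a multiple of $\sqrt H$, using an iteration over level sets in the manner of De Giorgi.

{\em Step 1: Reduction.} Fix $1\le m\le n$. Number the points backwards by $y_j:=\xi_{m-1-j}$, $0\le j<m$, and put
\[
D_j:=\overline{D(y_j,r)},\qquad h_j:=-\log|L_m'(y_j)| .
\]
Note that $h_0=-a_{m-1}\le0$. On $E$ we have $v_m(z)=\int\log|L_m|\,d\nu_{z,r}\le a_m+1$, and $v_m$ is subharmonic in $\overline\C\setminus E$. Outside the disks $D_j$, including at $\infty$, it is superharmonic. The maximum and minimum principles and Theorem \ref{thm1.2} give
\begin{equation}\label{red}
-\max_jh_j-C\log n\le v_m\le C\log^2n\quad\mbox{in }\C .
\end{equation}
For $1\le t<m$, let $Q_t(z):=\prod_{j<t}(z-y_j)$. We have $L_m=L_{m-1-t}Q_{t+1}$, and $y_t$ maximizes $|L_{m-1-t}|$ on $E$. Comparing $y_t$ with $y_j$, we find that
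\begin{equation}\label{back}
h_j+\log|Q_t'(y_j)|\ge h_t+\log|Q_t(y_t)|-\log\diam E,\quad j<t .
\end{equation}

Let $K:=E\cup\bigcup_{j<m}D_j$, and fix a level $\lambda\ge0$. For $1\le t\le m$, define $f_t:=\max(h_j-\lambda,0)$ on $D_j$, $j<t$, and $f_t:=0$ on the rest of $K$. Set
\[
\Phi(f,t):=\sup_\nu\Big(\int f\,d\nu-\frac t2\big(I[\nu]+2n^{-4}\big)\Big),
\]
where $\nu$ runs over the probability measures on $K$ of finite energy. By \eqref{pos}, $I[\nu]+2n^{-4}\ge0$. Hence $\Phi(f,t)$ is non-increasing in $t$, and $\Phi(f_1,1)\le0$ because $f_1=0$.

{\em Step 2: An upper bound for $\Phi$.} We show that
\begin{equation}\label{Phiup}
\Phi(f_t,t)\le C_*\log n\sum_{1\le j<t,\ h_j>\lambda}\frac1j,\quad1\le t\le m,
\end{equation}
with $C_*\ge1$ depending only on $E$. If $h_t\le\lambda$, then $f_{t+1}=f_t$. So it suffices to prove that $t\Phi(f_{t+1},t)-t\Phi(f_t,t)\le C\log n$ when $h_t>\lambda$.

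Let $\sigma$ be the maximizer in (B) for $f_t$ and mass $t$, with constant $b$. For $j<t$, the inequality $U^\sigma\ge b+h_j-\lambda$ holds q.e.\ on $D_j$, and therefore at all interior points, by superharmonicity. By \eqref{back}, on the circles $|z-y_j|=r/2$, $j<t$, we have
\[
\log|Q_t|+U^\sigma\ge\log|Q_t(y_t)|+b+h_t-\lambda-C\log n .
\]
The left side is superharmonic outside these circles, including at $\infty$, so the inequality holds there as well. In particular, $U^\sigma\ge b+h_t-\lambda-C\log n$ on $D_t$. Thus $f_{t+1}+b-U^\sigma\le C\log n\cdot\one_{D_t}$ q.e.\ on $K$. Let $\sigma'$ be any positive measure on $K$ of mass $t$ and finite energy. Expanding $I[\sigma']$ around $\sigma$ and using $\int(U^\sigma-f_t)\,d\sigma=bt$, we obtain
\begin{equation}\label{incr}
\Big(\int f_{t+1}\,d\sigma'-\frac12I[\sigma']\Big)-\Big(\int f_t\,d\sigma-\frac12I[\sigma]\Big)\le C\sigma'(D_t)\log n-\frac12I[\sigma'-\sigma] .
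\end{equation}

We next check that $\sigma(D(y_t,\rho))\le1$. Since $U^{t\mu}+b\le U^\sigma$ q.e.\ on $E$, (C) gives $U^\sigma\ge b-tg$ in $\C$. If $z\in\supp\sigma\cap D(y_t,\rho)$, then $f_t(z)=0$, so $U^\sigma(z)\le b$ and
\[
\sigma(D(y_t,\rho))\le\sigma(D(z,2\rho))\le U^\sigma(z)-\int U^\sigma\,d\nu_{z,6\rho}\le tn^{-4}\le1 .
\]
Now put $\tau=\nu_{y_t,r}-\nu_{y_t,\rho}$ and $\ell=\log(\rho/r)=(5/\alpha)\log n$. Then $I[\tau]=\ell$ and $0\le U^\tau\le\ell$, with $U^\tau=\ell$ on $D_t$ and $U^\tau=0$ off $D(y_t,\rho)$. By (A),
\[
\ell\,\sigma'(D_t)\le\int U^\tau d\sigma+\int U^\tau d(\sigma'-\sigma)\le\ell+\sqrt{\ell\,I[\sigma'-\sigma]} .
\]
Consequently, the right side of \eqref{incr} is at most $C\log n$. This proves \eqref{Phiup}.

{\em Step 3: A lower bound for $\Phi$.} Let $0<\theta\le1$ and $\kappa:=4\theta H$. Suppose that $A:=\{j<t:h_j>\lambda+\kappa\}$ is non-empty. Let $\nu_1$ and $\nu_2$ be the sums of the measures $\nu_{y_j,r}$ over $j\in A$ and over the remaining $j<t$, respectively. As $0\notin A$, the mass $t-\#A$ of $\nu_2$ is positive. The function
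\[
w:=U^{\nu_1+\nu_2-t\mu}=v_{m-t}-v_m
\]
satisfies $|w|\le2H$. Apply (B) on $E$ with $f=-U^{\nu_1}$ and mass $t-\#A$, and call the maximizer $\gamma$ and its constant $b'$. The function $\psi:=U^{\gamma+\nu_1-t\mu}-b'$ is non-negative q.e.\ on $E$ and non-positive on $\supp\gamma$. On $\supp\gamma$ we therefore have
\[
U^\gamma\le b'-U^{\nu_1}=b'+U^{\nu_2}-w\le U^{\nu_2}+b'+2H .
\]
By (C), $U^\gamma\le U^{\nu_2}+b'+2H$ everywhere, so that $\psi\le w+2H\le4H$. Hence
\[
I[\gamma+\nu_1-t\mu]=\int\psi\,d(\gamma+\nu_1-t\mu)\le\int\psi\,d\nu_1\le4H\,\#A .
\]
The measure $\sigma:=(1-\theta)t\mu+\theta(\gamma+\nu_1)$ is positive, has mass $t$ and is supported on $K$. By \eqref{pos}, $I[\sigma]\le I[\sigma-t\mu]\le4\theta^2H\,\#A$. Also $\int f_t\,d\sigma\ge\theta\kappa\,\#A$. Testing $\Phi$ with $\sigma/t$ gives
\begin{equation}\label{Philow}
t\,\Phi(f_t,t)\ge2\theta^2H\,\#A-n^{-2} .
\end{equation}

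{\em Step 4: Iteration.} We may assume that $H\ge8eC_*\log n$. Choose $\theta$ so that $\theta^2H=8eC_*\log n$. Then $\kappa\le C\sqrt{H\log n}$. Define
\[
Z(\lambda):=\max_{1\le t\le m}\frac{\#\{j<t:h_j>\lambda\}}{t^2}\le1 .
\]
Splitting the sum in \eqref{Phiup} into dyadic blocks, we see that it is at most $8tZ(\lambda)$. By \eqref{Philow}, we obtain $\theta^2H\,\#A\le8C_*t^2Z(\lambda)\log n$ for every $t$. This means that
\[
Z(\lambda+\kappa)\le Z(\lambda)/e,\quad\lambda\ge0 .
\]
A non-zero value of $Z$ is at least $n^{-2}$, so $\max_jh_j\le\kappa(2\log n+1)$. Since $m\le n$ was arbitrary, \eqref{red} yields
\[
H\le C\log^2n+C\sqrt H\,\log^{3/2}n,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
If $z\in\overline\Omega_n$, then $d_E(z)\ge cn^{-1/\alpha}>r$ by \eqref{holder}. Hence $v_n(z)=\log|L_n(z)|-ng(z)$, and \eqref{two} follows from Lemma \ref{twosided}. The distributional Laplacian of $v_n$ is $2\pi(\sum_{k<n}\nu_{\xi_k,r}-n\mu)$, so
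\[
\left|\sum_{k<n}\int\phi\,d\nu_{\xi_k,r}-n\int\phi\,d\mu\right|=\frac1{2\pi}\left|\int v_n\,\Delta\phi\,dA\right|\le\frac H{2\pi}\int|\Delta\phi|\,dA .
\]
Each $\int\phi\,d\nu_{\xi_k,r}$ differs from $\phi(\xi_k)$ by at most $\omega_\phi(r)$. For large $n$, the radius $r$ is less than $n^{-2}$ even after our dilation is undone. This proves \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
For $k<n$ we have $\log|L_n'(\xi_k)|=v_n(\xi_k)-\log r\ge-H$. By \eqref{markov}, $|L_n(z)/(z-\xi_k)|\le Cn^{1/\alpha}e^{a_n}$ on $E$. Thus $\Lambda_n\le Cn^{1+1/\alpha}e^{a_n+H}$, and it remains to apply Theorem \ref{thm1.2} and Lemma \ref{twosided}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.3}]
Put $s_m:=\sum_{k<n}\xi_k^m-n\int z^m\,d\mu(z)$. By the Bernstein--Walsh inequality, the harmonic function
\[
a_n-\log|L_n(z)|+ng(z)=a_n+\Re\sum_{m=1}^\infty\frac{s_m}{mz^m}
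\]
is non-negative for $|z|>R$. Its Fourier coefficients on circles are therefore bounded by its mean value, which gives $|s_m|\le2mR^ma_n$. Now use Theorems \ref{thm1.1} and \ref{thm1.2}.
\end{proof}

\begin{remark}
{\rm The Fekete case of Theorem P can be improved by a much shorter, classical argument. If $P_n$ is a Fekete polynomial, then $|P_n(z)|\le|z-\zeta|\,|P_n'(\zeta)|$ for each of its zeros $\zeta$ and all $z\in E$. Hence $|P_n'(\zeta)|\ge1/\diam E$, and $\|P_n\|_E\le e^{2\cV_n/n}\diam E\le n^C$ by \eqref{fekete}. The zeros are separated by \eqref{markov}, applied to the fundamental Lagrange polynomials. Step 1 of Lemma \ref{twosided} then gives $|v_n|\le C\log n$. So \eqref{two} and \eqref{disc} hold for Fekete points with $\log n$ in place of $\log^3n$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} V. Andrievskii and F. Nazarov, A simple upper bound for Lebesgue constants associated with Leja points on the real line, J. Approx. Theory 275 (2022); arXiv:2111.04607.

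\bibitem{BC} L. Bia{\l}as-Cie\.z and J.-P. Calvi, Pseudo Leja sequences, Ann. Mat. Pura Appl. 191 (2012), 53--75.

\bibitem{CP} J.-P. Calvi and Phung Van Manh, On the Lebesgue constant of Leja sequences for the unit disk and its applications to multivariate interpolation, J. Approx. Theory 163 (2011), 608--622.

\bibitem{CT} L. Carleson and V. Totik, H\"older continuity of Green's functions, Acta Sci. Math. (Szeged) 70 (2004), 557--608.

\bibitem{DT} J.-C. Deville and Y. Till\'e, Unequal probability sampling without replacement through a splitting method, Biometrika 85 (1998), 89--101.

\bibitem{FL} C. Fefferman and R. de la Llave, Relativistic stability of matter I, Rev. Mat. Iberoamericana 2 (1986), 119--213.

\bibitem{Go} M. G\"otz, On the distribution of Leja--G\'orski points, J. Comput. Anal. Appl. 3 (2001), 223--241.

\bibitem{GLS} A. Grafstr\"om, N. L. P. Lundstr\"om and L. Schelin, Spatially balanced sampling through the pivotal method, Biometrics 68 (2012), 514--520.

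\bibitem{Le} F. Leja, Sur certaines suites li\'ees aux ensembles plans et leur application \`a la repr\'esentation conforme, Ann. Polon. Math. 4 (1957), 8--13.

\bibitem{Po} Ch. Pommerenke, Uniformly perfect sets and the Poincar\'e metric, Arch. Math. 32 (1979), 192--199.

\bibitem{Pou} C. Pouchol, Lebesgue constants of Leja sequences: a universal lower bound and improved upper bounds on the real line, arXiv:2607.01836.

\bibitem{Pr} I. E. Pritsker, Equidistribution of points via energy, Ark. Mat. 49 (2011), 149--173; arXiv:1307.6076.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{ST} E. B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.

\bibitem{TT} R. Taylor and V. Totik, Lebesgue constants for Leja points, IMA J. Numer. Anal. 30 (2010), 462--486.

\bibitem{To} V. Totik, The Lebesgue constants for Leja points are subexponential, J. Approx. Theory 287 (2023).

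\bibitem{Wi} J. H. Wilkinson, Error analysis of direct methods of matrix inversion, J. Assoc. Comput. Mach. 8 (1961), 281--330.

\end{thebibliography}

\end{document}
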